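\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Prob}{\textnormal{Prob}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Der}{Der}

\title[The alternating group in characteristic two]{Probabilistic Galois Theory -- The Alternating Group in Characteristic Two}
\author{Claude}
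\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the probability that a random polynomial of degree $n$ over $\FF_q[t]$ has Galois group $A_n$, as the number $L$ of choices for each coefficient tends to infinity. Let $q$ be a fixed power of $4$, large in terms of $n$. For $n\equiv 1\pmod 4$ we prove that this probability is asymptotic to $L^{-(n-1)/2}$, and that almost all polynomials with group contained in $A_n$ have the form $a(X^4)+Xc(X^4)$. For $4\mid n$ we show that the exponent $-n/2$, conjectured over $\ZZ$ by Bary-Soroker, Ben-Porath and Matei, is correct up to an error that tends to zero as $q$ grows.
\end{abstract}

\maketitle

\section{Introduction}
A random polynomial $f$ of degree $n$ is expected to have Galois group $G_f=S_n$, and Probabilistic Galois Theory asks how often each of the other groups occurs. In the \emph{large box model} the degree is fixed, and the coefficients are drawn from a set whose size, of order $L$, tends to infinity.

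Over $\ZZ$ the subject goes back to 1936, when van der Waerden \cite{vdW} proved that $\Prob(G_f\neq S_n)\to0$. In 1973, Gallagher \cite{Gal} bounded this probability by $L^{-1/2+\epsilon}$, and in 2021, Bhargava \cite{Bha} reached the correct order $L^{-1}$. Throughout, the hardest group has been $A_n$. Bary-Soroker, Ben-Porath and Matei \cite{BBM} proved that $\Prob(G_f=A_n)\gg L^{-3n/4}$, and they proposed the following for monic integer polynomials.

\begin{conjecture}[{\cite[Conjecture 1.1]{BBM}}]\label{conj}
For $n\geq4$,
\[
L^{-n/2}\ll\Prob(G_f=A_n)\ll L^{-n/2+\epsilon}.
\]
\end{conjecture}

They also asked whether almost all polynomials with $G_f\leq A_n$ have $G_f=A_n$. In 2026, Anderson et al.\ \cite{And} obtained a power saving over Bhargava's bound for $A_n$ when $n\geq 40$. Very recently, Ben-Porath \cite{BP} used the uniform Bombieri--Lang theorem of Alp\"oge et al.\ to prove that $\Prob(G_f=A_n)\ll L^{-\lfloor n/2\rfloor+1}$. In conflict with Conjecture~\ref{conj}, he conjectures that the true exponent is $-3n/4+O(1)$ \cite[Conjecture~1.5]{BP}.

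We study these questions over $\FF_q[t]$; see \cite{EP} for the large box model in this setting. Let
\[
f=a_0X^n+a_1X^{n-1}+\cdots+a_n,
\]
where the $a_i$ are independent and uniform among the $L=q^{h+1}$ elements of $\FF_q[t]$ of degree at most $h$. We regard $f$ as a binary form, so that it has $n$ roots in $\PP^1$, and any condition on $G_f$ includes the requirement that these roots are distinct. We fix $n$ and $q$, on which implied constants may depend, and let $h\to\infty$.

Our main result is an asymptotic formula in characteristic two, together with a description of the polynomials that account for it.

\begin{theorem}\label{thm:main}
Let $n=4m+1\geq5$ and $q=2^r>(2n)^{4n(n+2)}$. There is $\gamma>0$ such that
\begin{equation}\label{eq:exceptional}
\Prob\big(G_f\leq A_n\text{ and $f$ is not of the form }a(X^4)+Xc(X^4)\big)\ll L^{-\frac{n-1}{2}-\gamma}.
\end{equation}
If $mr$ is even, then
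\[
\Prob(G_f=A_n)\sim\Prob(G_f\leq A_n)\sim L^{-\frac{n-1}{2}}.
\]
If $mr$ is odd, then $\Prob(G_f\leq A_n)\ll L^{-\frac{n-1}{2}-\gamma}$.
\end{theorem}

So for even $mr$ the question of \cite{BBM} has a positive answer, and $A_n$ is more frequent than Conjecture~\ref{conj} allows. In a general degree we determine the exponent up to a bounded error.

\begin{theorem}\label{thm:all}
Let $n\geq4$, let $q$ be a power of $4$, and put $\epsilon_q=2n\log(2n)/\log q$. Let $j\in\{0,1,2,3\}$ satisfy $n+j\equiv1\pmod4$. Then
\[
L^{-\frac{n-1+j}{2}}\ll\Prob(G_f=A_n)\leq\Prob(G_f\leq A_n)\ll L^{-\lfloor n/2\rfloor+\epsilon_q}.
\]
In particular, if $4\mid n$, then $L^{-n/2}\ll\Prob(G_f=A_n)\ll L^{-n/2+\epsilon_q}$.
\end{theorem}

Thus in characteristic two the right prediction is $-n/2$, and not $-3n/4$. The latter fails in characteristic three as well.

\begin{theorem}\label{thm:three}
Let $q$ be a power of $3$ and let $n\equiv1\pmod{12}$, $n>1$. Then $\Prob(G_f=A_n)\gg L^{-(7n-1)/12}$.
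\end{theorem}

These results do not settle the problem over $\ZZ$, and our upper bounds are effective only when $q$ is large in terms of $n$. All the lower bounds also hold for monic polynomials, by the same proofs. The proof of \eqref{eq:exceptional} uses that $a_0$ varies.

\begin{problem}
Does Theorem~\ref{thm:main} hold for every even $q$, and for monic polynomials? What is the exact exponent when $n\equiv2,3\pmod4$?
\end{problem}

We now relate the proofs to earlier work. The lower bounds rest on Swan's method of computing discriminants modulo $8$ \cite{Swan}; see \cite{Bluher} for a related family. The effect of $p$-th powers, and of fourth powers when $p=2$, on the parity of the number of prime factors is familiar from the work of Conrad, Conrad and Gross \cite{CCG} and of Sawin and Shusterman \cite{SS}.

The closest work to our upper bounds is \cite{BP}. From it we take the idea of contracting the $A_n$-invariant form $d\alpha_1\wedge\cdots\wedge d\alpha_n$ with vector fields built from the roots. We do not use Bombieri--Lang. Instead we evaluate the form on tangent vectors of the variety that parametrizes all solutions of degree $h$, and we control wild ramification by a theorem of Yasuda \cite{Yas}. This gives Theorem~\ref{thm:all}. Two further steps give the asymptotic formula. A component of nearly maximal dimension is shown to be swept out by linear spaces of dimension $(n+3)/2$ on which the Galois group lies in $A_n$. We then prove that there is only one such space.

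\subsection*{Outline of the paper}
Section~\ref{sec:lower} contains the lower bounds in characteristic two, and Section~\ref{sec:three} proves Theorem~\ref{thm:three}. The upper bounds are proved in Section~\ref{sec:upper}. Throughout, $k=\overline{\FF}_q$ and $K=k(t)$.

\section{The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:all}}\label{sec:lower}
We find a linear family with generic group $A_n$ and specialize it, using the following standard form of Hilbert's irreducibility theorem.

\begin{lemma}\label{lem:HIT}
Let $F\in\FF_q[u_1,\ldots,u_d][X]$ be separable, with the same Galois group $G$ over $\FF_q(u)$ and over $k(u)$. Choose the $u_i\in\FF_q[t]$ independently and uniformly, of degree at most $h_i$. Then the specialized polynomial has group $G$ with probability tending to $1$ as $\min h_i\to\infty$.
\end{lemma}

\begin{proof}
Fix a conjugacy class of $G$. By the Chebotarev theorem for varieties over finite fields, there is $c>0$ such that, for every prime $P\in\FF_q[t]$ of large degree, a proportion at least $c$ of the residues $u \bmod P$ are unramified with Frobenius in this class. The residues modulo any $s$ fixed primes are independent and uniform once the $h_i$ are large. Hence, with probability at least $1-(1-c)^s$, the specialized group is a subgroup of $G$ that meets the class. No proper subgroup meets every class, and $s$ is arbitrary.
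\end{proof}

For $n=4m+1$, let $W_n$ be the space of binary forms
\[
Y\,a(X^4,Y^4)+X\,c(X^4,Y^4),
\]
where $a$ and $c$ are forms of degree $m$. It has dimension $2m+2=(n+3)/2$, and in characteristic two it is stable under $\GL_2$.

\begin{proposition}\label{prop:W}
Let $n=4m+1\geq5$ and $q=2^r$. The generic member of $W_n$ has group $A_n$ over $k(W_n)$. Over $\FF_q(W_n)$ the group is $A_n$ if $mr$ is even. If $mr$ is odd, the group is $S_n$, and the fixed field of $A_n$ is $\FF_{q^2}(W_n)$.
\end{proposition}

\begin{proof}
Let $f\in W_n(\FF_{2^d})$ be monic and separable. Lift it to $F=a(X^4)+Xc(X^4)$ over the Witt ring of $\FF_{2^d}$, with $c$ monic of degree $m$ and $\deg a\leq m$. Frobenius permutes the roots $\alpha$ of $F$ evenly if and only if $\disc F$ is a square in this ring \cite{Swan}. We have
\[
F'=c(X^4)+4g,\qquad g=X^3a'(X^4)+X^4c'(X^4)=mX^{n-1}+\cdots.
\]
Since $F\equiv a(X^4)\pmod{c(X^4)}$, we get $\prod_\alpha c(\alpha^4)=\Res(c,a)^4$, and this is a unit. By Lagrange interpolation, $\sum_\alpha g(\alpha)/F'(\alpha)=m$. As $n(n-1)/2$ is even,
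\[
\disc F=\prod_\alpha F'(\alpha)\equiv\Res(c,a)^4\,(1+4m)\pmod 8.
\]
A unit congruent to $1+4b$ modulo $8$ is a square exactly when the residue of $b$ has trace zero to $\FF_2$. So the sign of Frobenius is $(-1)^{md}$, whatever $f$ is. By the Chebotarev theorem, the sign character of the generic member is that of the constant extension given by $z^2+z=m$.

It remains to show that the group over $k(W_n)$ contains $A_n$. Any two points of $\PP^1$ impose independent conditions on $W_n$, because $W_n$ is $\GL_2$-stable and contains $X^n$ and $Y^n$. So the variety of triples $(f,x,y)$ with $x\neq y$ and $f(x)=f(y)=0$ is irreducible, and the group is $2$-transitive. Over $k((s))$, the member
\[
X^n+X^4+sX=X\big(X^3(X^{n-4}+1)+s\big)
\]
is a product of an Eisenstein cubic and distinct linear factors. Hence the group contains a $3$-cycle, and Jordan's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds]
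Let $n=4m+1$. The probability that $f\in W_n$ is exactly $L^{(2m+2)-(n+1)}=L^{-(n-1)/2}$. By Proposition~\ref{prop:W} and Lemma~\ref{lem:HIT},
\begin{equation}\label{eq:mainterm}
\begin{aligned}
\Prob(f\in W_n,\ G_f=A_n)&\sim L^{-\frac{n-1}{2}} &&\text{if $mr$ is even},\\
\Prob(f\in W_n,\ G_f\leq A_n)&=0&&\text{if $mr$ is odd}.
\end{aligned}
\end{equation}

Now let $n$, $j$ and $q$ be as in Theorem~\ref{thm:all}. Let $\ell$ be the product of the first $j$ of the forms $X$, $Y$, $X+Y$, and put $W'=\{f:\ell f\in W_{n+j}\}$. Then $\dim W'\geq(n+3-j)/2$. Over the variety of separable members of $W_{n+j}$ with $j$ marked roots, the geometric monodromy group of the other roots is $A_n$. Since $\mathrm{PGL}_2$ is sharply $3$-transitive on $\PP^1$ and $W_{n+j}$ is $\GL_2$-stable, this variety is birational to the product of $W'$ and the space of $j$-tuples of points, compatibly with the roots. So the generic member of $W'$ has geometric group $A_n$. Its group over $\FF_q$ is the same, because $r$ is even. By Lemma~\ref{lem:HIT},
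\[
\Prob(G_f=A_n)\gg L^{\frac{n+3-j}{2}-(n+1)}=L^{-\frac{n-1+j}{2}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}
Write $n=6m+1$, and consider the family
\[
f=a(X^3)+X\,b(X^3)^2,\qquad \deg a\leq2m,\quad\deg b\leq m.
\]
Both $f'=b(X^3)^2$ and the leading coefficient of $f$ are squares, and $n\equiv1\pmod4$. So $\disc f$ is a square, and the generic group over $\FF_q$ lies in $A_n$.

The subfamily $X^n+a(X^3)$ has a $2$-transitive geometric group, since $1$ and $X^3$ separate the points of $\Aff^1$. Its member $X^n+X^3+s$ is separable, and over $k((s))$ it is an Eisenstein cubic times linear factors. As before, the geometric group of the family is $A_n$.

Let the coefficients of $a$ have degree at most $h$, and those of $b$ degree at most $h/2$. The polynomial $f$ determines $a$ and $\pm b$. So Lemma~\ref{lem:HIT} yields $\gg L^{2m+1+(m+1)/2}=L^{(5n+13)/12}$ polynomials with group $A_n$. Dividing by $L^{n+1}$ gives the result.
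\qed

\section{Upper Bounds}\label{sec:upper}
From now on the characteristic is two, and $\VV\cong\Aff^{n+1}$ is the space of binary forms of degree $n$. We recall Berlekamp's substitute for the discriminant \cite{Ber}. For $f=a_0\prod_i(X-\alpha_i)$ put
\[
\theta=a_0^{n-1}\sum_{\sigma\in A_n}\prod_i\alpha_{\sigma(i)}^{i-1},
\]
and define $\theta'$ in the same way with the odd permutations. Then $\delta=\theta+\theta'$ and $\xi=\theta\theta'$ are homogeneous polynomials on $\VV$ of degrees $n-1$ and $2n-2$, and $\delta^2=\disc$. A separable $f$ has $G_f\leq A_n$ if and only if
\begin{equation}\label{eq:Ber}
z^2+\delta(f)z+\xi(f)=0
\end{equation}
has a solution in the ground field.

\subsection{Divisibility lemma}
Let $\Omega$ be an algebraically closed field. We define two spaces of polynomial maps $\VV\to\VV$ over $\Omega$. The space $E_1$ is spanned by the linear maps that send $f$ to
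\[
Xf_X,\quad Yf_X,\quad Xf_Y,\quad Yf_Y,
\]
where subscripts denote partial derivatives. For each of these four forms $g$, expand the Bezoutian as
\[
\frac{f(X,Y)g(X',Y')-f(X',Y')g(X,Y)}{XY'-X'Y}=\sum_{i=0}^{n-1}b_i(X,Y)\,X'^{\,i}Y'^{\,n-1-i}.
\]
The space $E_2$ is spanned by the quadratic maps $f\mapsto Xb_i$ and $f\mapsto Yb_i$. Both spaces are stable under $\GL_2(\Omega)$, and they have the following two properties.
\begin{enumerate}
\item[(a)] If $v\in E_1+E_2$ and $f$ has coefficients in an $\Omega$-algebra $R$, then, after setting $Y=1$, the polynomial $v(f)$ lies in the ideal $(f,f')$ of $R[X]$. Indeed, $f_Y=nf-Xf'$ and $b_i\in(f,g)$.
\item[(b)] If $f$ is separable, then the forms $v(f)$ with $v\in E_2$ span $\VV$. Indeed, we may assume that $a_0\neq0$. Then $g=Yf_X$ is coprime to $f$, so the Bezout matrix is invertible and the $b_i$ span the forms of degree $n-1$.
\end{enumerate}

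We use the following theorem of Yasuda \cite{Yas}: \emph{in every characteristic, the quotient of an affine space by a finite group that permutes the coordinates has canonical singularities.}

\begin{lemma}\label{lem:div}
Let $Z$ be a smooth irreducible variety over $\Omega$, and let $f\colon Z\to\VV\smallsetminus\{0\}$ be a morphism such that $G_f\leq A_n$ over $\Omega(Z)$. Suppose that each of $u_0,\ldots,u_n$ is either $\partial f$ for a regular vector field $\partial$ on $Z$, or $v(f)$ for some $v\in E_1+E_2$. Then
\[
\det(u_0,\ldots,u_n)/\delta(f)
\]
is a regular function on $Z$.
\end{lemma}

\begin{proof}
The claim is local on $Z$. After a constant change of variables, we may assume that $Z$ is affine and that $a_0$ is a unit on $Z$.

Put $\omega=da_0\wedge\cdots\wedge da_n/\delta$. Let $Q=(\mathbb{G}_m\times\Aff^n)/A_n$, where the coordinates are $a_0,\alpha_1,\ldots,\alpha_n$. This is the normalization of $\{a_0\neq0\}\subset\VV$ in the extension \eqref{eq:Ber}. The Jacobian of the elementary symmetric functions is the Vandermonde determinant, so
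\[
\omega=a_0\,da_0\wedge d\alpha_1\wedge\cdots\wedge d\alpha_n.
\]
The group $A_n$ acts freely in codimension one. Hence $\omega$ generates the canonical sheaf of $Q$. By Yasuda's theorem, $\omega$ is regular at the generic point of every prime divisor over $Q$.

Next we enlarge the family by Tschirnhaus transformations. Let $\alpha_i$ now denote the roots of $f$. On $\tilde Z=Z\times\mathbb{G}_m\times\Aff^n$, with new coordinates $\lambda,c_0,\ldots,c_{n-1}$, put
\[
\tilde f=\lambda a_0\prod_i\Big(X-\alpha_i-\sum_jc_j\alpha_i^j\Big).
\]
This defines a morphism $\tilde Z\to\{a_0\neq0\}$, which is dominant by interpolation. Since $G_{\tilde f}\leq A_n$ and $\tilde Z$ is normal, it lifts to $Q$.

Let $D\subset\tilde Z$ be a prime divisor. The restriction of its valuation to $\Omega(Q)$ is trivial or divisorial, by Abhyankar's inequality and \cite[Lemma~2.45]{KM}. In both cases $\omega$ is a regular form over the corresponding valuation ring, and this ring is contained in $\OO_{\tilde Z,D}$. So $\tilde f^*\omega$ is regular along every $D$, and therefore on all of $\tilde Z$.

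Along $Z=\{\lambda=1,\ c=0\}$ we have $\partial\tilde f/\partial\lambda=f$. Also $\partial\tilde f/\partial c_j=\sum_i\alpha_i^jf/(X-\alpha_i)$, which is the remainder of $X^jf'$ modulo $f$. Over $\OO(Z)$, these polynomials span all elements of $(f,f')$ of degree at most $n$. By (a), every $u_i$ is then the restriction to $Z$ of $\tilde\partial_i\tilde f$, for a regular vector field $\tilde\partial_i$ on $\tilde Z$. The function in the lemma is the restriction of $(\tilde f^*\omega)(\tilde\partial_0,\ldots,\tilde\partial_n)$, so it is regular.
\end{proof}

\subsection{Auxiliary results on linear spaces of polynomials}
Call a linear subspace $T\subseteq\VV(\Omega)$ \emph{alternating} if its generic member is separable, with group contained in $A_n$ over $\Omega(T)$. In this case \eqref{eq:Ber} has a solution that is a polynomial on $T$. Hence every separable member of $T$, over any extension of $\Omega$, has group contained in $A_n$.

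\begin{lemma}\label{lem:unique}
Let $n=4m+1\geq5$. The only alternating subspace of dimension $(n+3)/2$ is $W_n$.
\end{lemma}

\begin{proof}
Let $T$ be such a subspace, with generic member $f$. We claim that $T$ is stable under $E_1$. Otherwise $v(f)$ lies outside the span of $T$ for some $v\in E_1$. By (b), we can complete a basis of $T$ to a basis of $\VV$ using $v(f)$ and $(n-3)/2$ values of maps in $E_2$. The determinant is a nonzero polynomial on $T$ of degree $n-2$. By Lemma~\ref{lem:div} with $Z=T\smallsetminus\{0\}$, it is divisible by $\delta$, which has degree $n-1$. This proves the claim.

Write forms of degree $n$ as $X\,C(X^2,Y^2)+Y\,A(X^2,Y^2)$. The two partial derivatives are $C(X^2,Y^2)$ and $A(X^2,Y^2)$. So the claim says that $T$ consists of the forms with $A,C\in P$, where $P$ is some $(m+1)$-dimensional space of forms of degree $2m$. A base point of $P$ would give a double root of $f$, so $P$ defines a morphism $\varphi\colon\PP^1\to\PP^m$.

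The image of $\varphi$ has degree at least $m$. Thus $\varphi$ is birational onto its image, or it has degree $2$ onto a rational normal curve. In the affine coordinate $y=X^2$ there are three cases:
\begin{enumerate}
\item[(i)] $\varphi$ is birational;
\item[(ii)] $\varphi$ is separable of degree $2$;
\item[(iii)] $\varphi$ is inseparable of degree $2$, so that $P=\{a(y^2):\deg a\leq m\}$.
\end{enumerate}
In case (iii) we have $T=W_n$. In case (ii) we change variables so that the covering involution is $y\mapsto y+1$; then $P=\{a(y^2+y):\deg a\leq m\}$.

Suppose that (i) or (ii) holds. A general $A\in P$ then has $2m$ distinct roots $\beta$, none equal to $0$ or $\infty$. For $C\in P$ coprime to $A$, consider the separable form
\[
f_s=A(X^2)+sX\,C(X^2)
\]
over $\Omega((s))$. By Hensel's lemma, it is the product of a linear form and of one quadratic $x^2+p_\beta x+e_\beta$ for each $\beta$, where $x=X+\sqrt\beta$. We have $A(X^2)=A'(\beta)x^2+O(x^4)$ and $C(X^2)=C(\beta)+O(x^2)$. Comparing the coefficients of $s$ modulo $x^2$ gives
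\[
p_\beta=\frac{C(\beta)}{A'(\beta)}\,s+O(s^2),\qquad e_\beta=\frac{\sqrt\beta\,C(\beta)}{A'(\beta)}\,s+O(s^2).
\]
The quadratic factor has Artin--Schreier class $e_\beta/p_\beta^2$. The sign character of $f_s$ is trivial, so $\sum_\beta e_\beta/p_\beta^2=w^2+w$ for some $w\in\Omega((s))$. Such a series cannot have a simple pole. Therefore
\begin{equation}\label{eq:residue}
\sum_\beta\frac{\sqrt\beta\,A'(\beta)}{C(\beta)}=0,
\end{equation}
as a rational function of $C\in P$.

The reciprocals of pairwise non-proportional linear forms are linearly independent. In case (i), the forms $C\mapsto C(\beta)$ are pairwise non-proportional for general $A$, and this contradicts \eqref{eq:residue}. In case (ii), the roots fall into pairs $\{\beta,\beta+1\}$, and different pairs give non-proportional forms. Within a pair, $C(\beta)=C(\beta+1)$ and $A'(\beta)=A'(\beta+1)$. So the coefficient of $1/C(\beta)$ is
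\[
A'(\beta)\big(\sqrt\beta+\sqrt{\beta+1}\big)=A'(\beta)\neq0,
\]
which again contradicts \eqref{eq:residue}.
\end{proof}

Let $\cM_h$ be the $k$-variety of solutions $(f,z)$ of \eqref{eq:Ber} in which $a_0,\ldots,a_n\in k[t]$ have no common factor and have maximal degree exactly $h$, $\delta(f)\neq0$, and $z\in k[t]$ has degree at most $(n-1)h$. Its coordinates are the coefficients of the $a_i$ and of $z$. The next lemma is a geometric form of Hilbert's theorem, proved by the determinant method of Bombieri and Pila \cite{BoP}.

\begin{lemma}\label{lem:thin}
Let $T\subseteq\VV(K)$ be a $K$-subspace of dimension $\rho\geq2$ such that $T\otimes\overline K$ is not alternating. Then the subvariety of $\cM_h$ defined by $f\in T$ has dimension at most $(\rho-\frac12)h+\rho$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is not zero on $T$. Then the polynomial in \eqref{eq:Ber} is irreducible over $\overline K(T)$. By Bertini's theorem \cite[\S I.6]{Jou}, it stays separable and irreducible on a general line in $T\otimes\overline K$.

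Some $\rho$ of the $a_i$ are coordinates on $T$. Let $x_1,\ldots,x_\rho$ be general $k$-linear combinations of them. On $\cM_h$, each $x_i$ is a polynomial in $t$ of degree at most $h$. There is a nonzero polynomial $G$ such that \eqref{eq:Ber} is irreducible on the line obtained by fixing $x_2,\ldots,x_\rho$, whenever $G(x_2,\ldots,x_\rho)\neq0$. By induction on the number of variables, the tuples $(x_2,\ldots,x_\rho)$ with $G=0$ form a set of dimension at most $(\rho-2)(h+1)$. They therefore account for a dimension of at most $(\rho-1)(h+1)$. So it suffices to show that on each of the other lines the solutions $(x,z)$, with $x=x_1$, form a set of dimension at most $M=\lfloor h/2\rfloor+1$.

Suppose that a component has larger dimension, and let $(x^*,z^*)$ be one of its points. Choose $t_0\in k$ at which the coefficients of the line are regular and at which $\delta(f)$ does not vanish for $x=x^*$. The $M$ conditions $x\equiv x^*\pmod{(t-t_0)^M}$ leave an irreducible set $\Gamma$ of positive dimension through $(x^*,z^*)$. On $\Gamma$ the function $z(t_0)$ takes at most two values, so it is constant. By Hensel's lemma, $z$ is given on $\Gamma$ by a single power series in $x-x^*$, with coefficients in $k[[t-t_0]]$.

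Fix $D\geq1$. The $2D$ monomials $x^iz^j$, with $0\leq i<D$ and $0\leq j\leq1$, are linearly independent over $K$ on the infinite set $\Gamma$, by irreducibility. So there are $2D$ points of $\Gamma$ at which their values have a nonzero determinant $\Delta\in k[t]$. Clearly
\[
\deg\Delta\leq hD(D-1)+(n-1)hD.
\]
On the other hand, expanding each monomial in powers of $x-x^*$ shows that $\Delta$ vanishes at $t_0$ to order at least
\[
M\big(0+1+\cdots+(2D-1)\big)=MD(2D-1).
\]
Since $2M>h$, this is impossible for large $D$.
\end{proof}

\subsection{Technical lemma}
Both upper bounds come from the following estimate for the components of $\cM_h$.

\begin{lemma}\label{lem:tech}
Let $\cN$ be an irreducible component of $\cM_h$. Then
\begin{equation}\label{eq:dim}
\dim\cN\leq\Big\lfloor\frac{n+3}{2}\Big\rfloor h+n+1.
\end{equation}
Suppose moreover that $n=4m+1\geq5$, and put $\rho_0=\frac{n+3}{2}$ and $\eta=\frac1{2n+4}$. If
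\begin{equation}\label{eq:large}
\dim\cN>(\rho_0-\eta)h+(n+2)\rho_0,
\end{equation}
then $f\in W_n$ at every point of $\cN$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the function field of $\cN$, and let $(f,z)$ be the generic point, with coefficients in $\kappa[t]$. Derivations of $\kappa$ act on $\kappa[t]$ coefficientwise. Put
\[
U=\{\partial f:\partial\in\Der_k(\kappa)\}.
\]
If $\partial f=0$, then differentiating \eqref{eq:Ber} gives $\delta(f)\,\partial z=0$, and so $\partial=0$. Since $k$ is perfect, it follows that $\dim_\kappa U=\dim\cN$. The component $\cN$ is stable under $(f,z)\mapsto(\lambda f,\lambda^{n-1}z)$ for $\lambda\in k^\times$. Hence $f\in U$.

We regard $U$ as a space of sections of $\OO(h)^{n+1}$ on $\PP^1_\kappa$. Let $\cU$ be the subsheaf that it generates, and let $\rho$ be the rank of $\cU$. As $\cU$ is globally generated,
\begin{equation}\label{eq:RR}
\dim\cN\leq h^0(\cU)=\deg\cU+\rho.
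\end{equation}
The saturation of $\cU$ is isomorphic to $\bigoplus_{i=1}^\rho\OO(h-e_i)$, with $e_i\geq0$. So the $\kappa(t)$-span of $U$ has a basis $w_1,\ldots,w_\rho\in\kappa[t]^{n+1}$ with $\deg w_i\leq e_i$, and
\begin{equation}\label{eq:first}
\deg\cU\leq\rho h-\sum_ie_i.
\end{equation}

By (b), there are $v_1,\ldots,v_{n+1-\rho}\in E_2$ whose values at $f$ complete the $w_i$ to a basis. For $u_1,\ldots,u_\rho\in U$ consider
\[
\det\big(u_1,\ldots,u_\rho,v_1(f),\ldots,v_{n+1-\rho}(f)\big)\big/\delta(f)\in\kappa(t).
\]
Apply Lemma~\ref{lem:div} to $f$, on the product of a small open subset of $\cN$ with the $t$-line. It shows that this quotient is a polynomial in $t$. Apply it again to $t^{-h}f$, in the coordinate $1/t$. It shows that the degree of the quotient is at most
\[
\big(\rho+2(n+1-\rho)-(n-1)\big)h=(n+3-\rho)h.
\]
The wedges $u_1\wedge\cdots\wedge u_\rho$ generate $\det\cU$. So we have a nonzero map $\det\cU\to\OO((n+3-\rho)h)$, and
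\begin{equation}\label{eq:second}
\deg\cU\leq(n+3-\rho)h.
\end{equation}
Now \eqref{eq:RR}, \eqref{eq:first} and \eqref{eq:second} give \eqref{eq:dim}.

Next assume \eqref{eq:large}. Then $\deg\cU>(\rho_0-\eta)h$ by \eqref{eq:RR}. So \eqref{eq:first} and \eqref{eq:second} force
\[
\rho=\rho_0,\qquad\sum_ie_i<\eta h.
\]
Let $\cN_0\subseteq\cN$ be a dense open subset on which the coefficients of the $w_i$ are regular, and at whose points the $w_i$ remain independent over $K$. These coefficients define a morphism from $\cN_0$ to an affine space of dimension at most $(n+1)(\eta h+\rho_0)$. Every nonempty fibre of it has dimension greater than
\[
(\rho_0-\eta)h+(n+2)\rho_0-(n+1)(\eta h+\rho_0)=(\rho_0-\tfrac12)h+\rho_0.
\]
Along a fibre, the $w_i$ span a fixed subspace $T\subseteq\VV(K)$ of dimension $\rho_0$. This subspace contains the polynomial $f$ at every point of the fibre, because the generic $f$ lies in $U$. By Lemma~\ref{lem:thin}, $T\otimes\overline K$ is alternating, and by Lemma~\ref{lem:unique} it equals $W_n$. So the closed condition $f\in W_n$ holds on $\cN_0$, and hence on $\cN$.
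\end{proof}

\subsection{Proof of upper bounds}
The variety $\cM_h$ is open in an affine variety defined by equations of degree at most $2n$ in at most $2n(h+1)$ variables. By B\'ezout's inequality \cite{Hei}, the degrees of its components add up to at most
\[
(2n)^{2n(h+1)}=q^{\epsilon_q(h+1)}.
\]
An irreducible affine $k$-variety of dimension $d$ and degree $D$ has at most $Dq^d$ points with coordinates in $\FF_q$. So, for fixed $\lambda>1$, the components of dimension at most $\lambda h+O(1)$ contain $\ll q^{(\lambda+\epsilon_q)h}$ such points in total.

Let $f$ lie in our box and have $G_f\leq A_n$. Write $f=gf_1$, where $g\in\FF_q[t]$ and the coefficients of $f_1$ have no common factor. Let $h_1$ be their maximal degree, so that $\deg g\leq h-h_1$. A root $z\in\FF_q(t)$ of \eqref{eq:Ber} for $f_1$ is a polynomial of degree at most $(n-1)h_1$. Thus $(f_1,z)\in\cM_{h_1}(\FF_q)$. The number of $f$ that arise from components of dimension at most $\lambda h_1+O(1)$ is therefore
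\begin{equation}\label{eq:count}
\ll\sum_{h_1=0}^hq^{h-h_1}q^{(\lambda+\epsilon_q)h_1}\ll L^{\lambda+\epsilon_q}.
\end{equation}

\subsubsection{Proof of the upper bound in Theorem~\ref{thm:all}}
By \eqref{eq:dim}, the estimate \eqref{eq:count} with $\lambda=\lfloor(n+3)/2\rfloor$ covers all components. Since $\lambda-(n+1)=-\lfloor n/2\rfloor$, the bound follows.
\qed

\subsubsection{Proof of Theorem~\ref{thm:main}}
If $f\notin W_n$, then $f_1\notin W_n$. By Lemma~\ref{lem:tech}, such $f$ are covered by \eqref{eq:count} with $\lambda=\rho_0-\eta$. This proves \eqref{eq:exceptional} with $\gamma=\eta-\epsilon_q$, which is positive because $q>(2n)^{4n(n+2)}$. The remaining assertions follow from \eqref{eq:exceptional}, \eqref{eq:mainterm} and the equality $\Prob(f\in W_n)=L^{-(n-1)/2}$.
\qed

\end{document}
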